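\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\gi}{\mathrm{i}}
\newcommand{\ai}{\hat{\mathrm{i}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{form}{Formula}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{step}{Step}

\begin{document}

\title{A short proof of the lantern lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Margalit and Hamidi-Tehrani showed that, up to inversion, the lantern relation is the only nontrivial relation equating $T_x^jT_y^k$ with a multitwist. We give a one-page proof from the two standard formulas for a single Dehn twist and the lantern relation itself. The same formulas yield Margalit's characterization of the 2-chain relation.
\end{abstract}

\maketitle

\section{Introduction}

An equation between Dehn twists often determines how the twisting curves sit on the surface. Twists about two distinct curves commute only if the curves are disjoint, and they satisfy the braid relation only if the curves cross once. McCarthy asked whether the following relation, due to Dehn \cite{dehn} and Johnson \cite{johnson}, also determines its curves.

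\medskip
\noindent\textbf{Lantern relation.} $T_xT_yT_z=T_{b_1}T_{b_2}T_{b_3}T_{b_4}$, where the $b_i$ bound a four-holed sphere and $x,y,z$ are curves in it that pairwise cross twice, listed in the appropriate cyclic order.
\medskip

This relation expresses $T_xT_y$ as a multitwist, that is, as a product of powers of twists about disjoint curves. Margalit \cite{margalit} and Hamidi-Tehrani \cite{ht} independently proved that this property characterizes it. Our purpose is to give a short proof of their result, in the form of \cite[Theorem 1]{margalit}.

\begin{thm}[Lantern characterization]\label{lantern}
Let $S$ be an oriented surface, let $j,k\in\mathbb Z$, and let $M$ be a multitwist word. If $T_x^jT_y^k=M$ is a nontrivial relation in $\Mod(S)$, then $j=k=\pm1$. When $j=k=1$, a regular neighborhood of $x\cup y$ is a four-holed sphere, and
\[ M=T_{b_1}T_{b_2}T_{b_3}T_{b_4}T_z^{-1} \]
as multitwist words, where the $b_i$ are its boundary curves and $z$ completes $x,y$ to a lantern.
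\end{thm}

When $j=k=-1$, the same conclusion applies to the inverse relation $T_yT_x=M^{-1}$. The method also proves \cite[Theorem 2]{margalit}.

\begin{thm}[2-chain characterization]\label{chain}
Let $k\in\mathbb Z$, and let $M$ be a multitwist word that commutes with $T_x$. If $(T_xT_y)^k=M$ is a nontrivial relation in $\Mod(S)$, then $\gi(x,y)=1$, the exponent $k$ is divisible by $6$, and $M$ is the word $T_d^{k/6}$, where $d$ bounds a regular neighborhood of $x\cup y$.
\end{thm}

Both original proofs of Theorem~\ref{lantern} reduce to a list of small configurations and then compute in each. Margalit finds eigenvalues and fixed vectors for the action on the homology of the one-holed and two-holed tori, and uses the $\mathrm{SL}_2(\mathbb Z)$ description of the four-holed sphere. He also invokes canonical reduction systems \cite{blm} and, for Theorem~\ref{chain}, the freeness of $\langle T_x,T_y\rangle$ when $\gi(x,y)\ge2$ \cite{ishida,ht}. Hamidi-Tehrani, who classifies all multitwists in $\langle T_x,T_y\rangle$, uses ping-pong followed by a separate analysis of each configuration with $\gi(x,y)=2$. Leininger \cite[Section 9.2]{leininger} takes up the question for pairs of positive multitwists, in the setting of Thurston's flat structures.

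Two observations replace the list of configurations. First, the curves of a multitwist span an isotropic subgroup of $H_1(S)$. This forces $\ai(x,y)=0$ for all nonzero exponents at once, so the tori never arise. Second, the lantern relation rewrites a product with exponents of opposite sign as a product with an exponent $-2$, up to boundary twists. Hence the estimate that bounds the exponents also settles their signs.

Section~\ref{prelim} lists everything that we quote. Sections~\ref{lanternproof} and~\ref{chainproof} prove the two theorems. Section~\ref{tech} proves that a multitwist determines its word, and Section~\ref{questions} raises a question.

\medskip
\noindent\textbf{Credits.} The bound in Step~\ref{bound} below, and the idea of obtaining it from a curve of $M$, are Margalit's \cite[Section 4, Step 7]{margalit}. So is the idea of using homology. We derive the bound from the pair of estimates that underlies Hamidi-Tehrani's ping-pong argument \cite[Section 3]{ht}. The statement of Lemma~\ref{unique} is well known \cite[Lemma 1]{margalit}. We have not found the two observations above applied to this problem elsewhere.

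\section{Preliminaries}\label{prelim}

\subsection{Notation}

The surface $S$ may have punctures and boundary circles. Mapping classes fix the boundary pointwise; a boundary circle that is not held fixed counts as a puncture. A \emph{curve} is an isotopy class of simple closed curves, and representatives are taken in minimal position. A curve is \emph{trivial} if it bounds a disk with at most one puncture, in which case its twist is the identity. We write $T_a$ for the left Dehn twist about $a$, and $\gi$ and $\ai$ for geometric and algebraic intersection numbers. These two numbers have the same parity.

A \emph{multitwist word} is a word $T_{c_1}^{e_1}\cdots T_{c_s}^{e_s}$ whose curves are pairwise disjoint, and a \emph{multitwist} is a mapping class represented by such a word. The word is \emph{reduced} if its curves are distinct and nontrivial and its exponents are nonzero. Any multitwist word can be reduced by collecting equal curves and deleting trivial factors. Two multitwist words are \emph{the same} if their reductions agree up to order. A relation is \emph{trivial} if its two sides, with zeroth powers omitted, are the same multitwist word.

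\subsection{Formulas}

We use two textbook formulas for a single twist. The first is from \cite[Expos\'e 4, Appendice]{flp}; see also \cite[Proposition 3.4]{fm}. The second is \cite[Proposition 6.3]{fm}. Neither requires $S$ to have finite type, since finitely many curves lie in a compact essential subsurface.

\begin{form}\label{geom}
For all curves $a,b,c$ and all $p\in\mathbb Z$,
\[ |p|\,\gi(a,b)\,\gi(a,c)\le \gi(T_a^p(b),c)+\gi(b,c). \]
\end{form}

\begin{form}\label{alg}
For all oriented curves $a,b$ and all $p\in\mathbb Z$,
\[ [T_a^p(b)]=[b]+p\,\ai(a,b)\,[a]\quad\text{in }H_1(S). \]
\end{form}

\subsection{Basic facts}

We also use the validity of the two relations that are to be characterized \cite[Propositions 5.1 and 4.12]{fm}.

\begin{fact}\label{lanternfact}
If $\gi(x,y)=2$ and $\ai(x,y)=0$, then a regular neighborhood $N$ of $x\cup y$ is a sphere with four boundary curves $b_1,\dots,b_4$. One of the two curves of $N$ that cross both $x$ and $y$ twice, call it $z$, satisfies
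\[ T_xT_y=BT_z^{-1},\qquad\text{where } B=T_{b_1}T_{b_2}T_{b_3}T_{b_4}. \]
\end{fact}

This is the curve $z$ of Theorem~\ref{lantern}. No $b_i$ bounds a disk, since $x$ and $y$ form no bigon. Thus intersection numbers in $N$ agree with those in $S$, and $\gi(x,z)=\gi(y,z)=2$ in $S$. The $b_i$ may be isotopic to one another or bound once-punctured disks.

\begin{fact}\label{chainfact}
If $\gi(x,y)=1$ and $d$ bounds a regular neighborhood of $x\cup y$, then $(T_xT_y)^6=T_d$.
\end{fact}

\section{Proof of lantern characterization}\label{lanternproof}

We prove one lemma and apply it twice, first to find the lantern and then to find the signs. The factor $D$ is included for the second application.

\begin{lem}\label{key}
Let $\gi(a,b)>0$, let $p,q$ be nonzero integers, and let $D$ be a product of twists about curves disjoint from $a$ and $b$. If $DT_a^pT_b^q$ is a multitwist, then
\[ \ai(a,b)=0,\qquad \gi(a,b)=2,\qquad |p|=|q|=1. \]
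\end{lem}

\begin{proof}
Let $M$ be a multitwist word representing $DT_a^pT_b^q$. Orient $a$ and $b$, and put $m=\ai(a,b)$ and $n=\gi(a,b)$. Since $D$ commutes with $T_a$ and $T_b$ and fixes the oriented curves $a$ and $b$, we have equalities of oriented curves
\begin{equation}\label{two}
M(b)=T_a^p(b),\qquad M^{-1}(a)=T_b^{-q}(a).
\end{equation}

\begin{step}\label{isotropic}
$m=0$.

Let $L\subset H_1(S)$ be spanned by the curves of $M$. These curves are disjoint, so $\ai$ vanishes on $L\times L$. By Formula~\ref{alg}, each twist in $M^{\pm1}$ changes a homology class by an element of $L$. By \eqref{two}, then, $L$ contains
\[ [M(b)]-[b]=pm[a]\qquad\text{and}\qquad [M^{-1}(a)]-[a]=qm[b]. \]
Pairing these two classes gives $pqm^3=0$.
\end{step}

\begin{step}\label{bound}
$|pq|\,n^2\le4$.

By \eqref{two} and Formula~\ref{geom}, $\gi(M(b),b)\ge|p|n^2>0$. So $M$ moves $b$, and some curve $c$ of $M$ has $\gi(b,c)>0$. As $M$ fixes $c$, we have $\gi(M(b),c)=\gi(b,c)$ and $\gi(M^{-1}(a),c)=\gi(a,c)$. Formula~\ref{geom} and \eqref{two} now give
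\[ |p|\,n\,\gi(a,c)\le2\,\gi(b,c),\qquad |q|\,n\,\gi(b,c)\le2\,\gi(a,c). \]
Hence $|pq|\,n^2\,\gi(b,c)\le4\,\gi(b,c)$, and we divide by $\gi(b,c)$.
\end{step}

By Step~\ref{isotropic}, the positive integer $n$ is even. Step~\ref{bound} then gives $n=2$ and $|pq|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lantern}]
If $jk=0$ or $\gi(x,y)=0$, then both sides are multitwist words, and the relation is trivial by Lemma~\ref{unique} below. So Lemma~\ref{key} applies with $D=1$, giving $\ai(x,y)=0$, $\gi(x,y)=2$ and $|j|=|k|=1$.

By Fact~\ref{lanternfact} we have $T_xT_y=BT_z^{-1}$, where the curves of $B$ are disjoint from $x$, $y$ and $z$. Therefore
\[ T_xT_y^{-1}=B\,T_z^{-1}T_y^{-2}\qquad\text{and}\qquad T_x^{-1}T_y=B\,T_x^{-2}T_z^{-1}. \]
Each right side has an exponent $-2$, and $z$ crosses both $x$ and $y$. By Lemma~\ref{key} with $D=B$, neither is a multitwist. Thus $j=k=\pm1$.

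If $j=k=1$, the multitwist words $M$ and $BT_z^{-1}$ both represent $T_xT_y$. By Lemma~\ref{unique} they are the same word.
\end{proof}

\section{Proof of 2-chain characterization}\label{chainproof}

As before, nontriviality and Lemma~\ref{unique} give $k\ne0$ and $n=\gi(x,y)>0$. Put $f=T_xT_y$, so that $f(y)=T_x(y)$ and $f^{-1}(x)=T_y^{-1}(x)$.

Since $T_{M(x)}=MT_xM^{-1}=T_x$, Lemma~\ref{unique} shows that $M=f^k$ fixes $x$. So the orbit $C$ of $x$ under $f$ is finite, and the function $\ell(a)=\sum_{c\in C}\gi(a,c)$ is $f$-invariant. Summing Formula~\ref{geom} over $c\in C$, once for $T_x(y)$ and once for $T_y^{-1}(x)$, gives
\[ n\,\ell(x)<2\,\ell(y),\qquad n\,\ell(y)\le2\,\ell(x). \]
The first inequality is strict because its term $c=x$ reads $0<2n$. Hence $n^2\ell(y)<4\ell(y)$, and $n=1$.

Orient the curves so that $\ai(x,y)=1$. Then $[x]$ and $[y]$ are independent in $H_1(S;\mathbb C)$, and Formula~\ref{alg} gives $f_*[x]=-[y]$ and $f_*[y]=[x]+[y]$. So $f_*$ has a primitive sixth root of unity as an eigenvalue. On the other hand, $M_*-1$ maps homology into the span of the curves of $M$ and vanishes on that span, so $(f_*^k-1)^2=0$. It follows that $6$ divides $k$. By Fact~\ref{chainfact} and Lemma~\ref{unique}, $M$ is the word $T_d^{k/6}$. \qed

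\section{A technical lemma}\label{tech}

It remains to pass from mapping classes to words. This too follows from Formula~\ref{geom}.

\begin{lem}\label{unique}
Two multitwist words that represent the same mapping class are the same word.
\end{lem}

\begin{proof}
Gluing a one-holed torus to each boundary circle preserves relations, and keeps distinct nontrivial curves distinct and nontrivial. So we may assume that $\partial S$ is empty.

Let $T_c^e$ be a factor of a reduced multitwist word $M$, and cut $S$ along the other curves of $M$. In the resulting surface $c$ is neither trivial nor boundary-parallel, so some curve $b$ of that surface has $\gi(b,c)>0$. Then $M^r(b)=T_c^{er}(b)$ for all $r$. If $M$ fixes a curve $d$, Formula~\ref{geom} gives
\[ |er|\,\gi(c,b)\,\gi(c,d)\le\gi(M^r(b),d)+\gi(b,d)=2\,\gi(b,d) \]
for all $r$, so $\gi(c,d)=0$. Thus a curve fixed by $M$ is disjoint from every curve of $M$. In particular $M$ moves $b$, so a nonempty reduced word never represents the identity.

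Now let $M$ and $M'$ be reduced words for the same mapping class. Each curve of $M'$ is fixed by $M$, and so is disjoint from the curves of $M$. Hence $M^{-1}M'$ is a multitwist word. It represents the identity, so it reduces to the empty word.
\end{proof}

\section{Questions}\label{questions}

\noindent\textbf{Longer words.} Step~\ref{isotropic} does not extend to arbitrary words in $T_x$ and $T_y$. Indeed, Hamidi-Tehrani shows that $(T_xT_y)^2$ is a multitwist when $\gi(x,y)=|\ai(x,y)|=2$. Can his classification of all multitwists in $\langle T_x,T_y\rangle$ \cite[Theorem 6.1]{ht} be obtained by rewriting words with this relation and the lantern relation, as in Section~\ref{lanternproof}?

\begin{thebibliography}{9}

\bibitem{blm} J. S. Birman, A. Lubotzky and J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983), 1107--1120.

\bibitem{dehn} M. Dehn, \emph{Papers on group theory and topology}, Springer, 1987.

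\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{flp} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{ht} H. Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. 2 (2002), 1155--1178.

\bibitem{ishida} A. Ishida, \emph{The structure of subgroup of mapping class groups generated by two Dehn twists}, Proc. Japan Acad. Ser. A Math. Sci. 72 (1996), 240--241.

\bibitem{johnson} D. L. Johnson, \emph{Homeomorphisms of a surface which act trivially on homology}, Proc. Amer. Math. Soc. 75 (1979), 119--125.

\bibitem{leininger} C. J. Leininger, \emph{On groups generated by two positive multi-twists: Teichm\"uller curves and Lehmer's number}, Geom. Topol. 8 (2004), 1301--1359.

\bibitem{margalit} D. Margalit, \emph{A lantern lemma}, Algebr. Geom. Topol. 2 (2002), 1179--1195.

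\end{thebibliography}

\end{document}
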